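\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hp}{\mathcal{H}_p}
\newcommand{\Tp}{\mathcal{T}_p}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

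\begin{document}
\title{Mumford curves of least degree covering $p$-adic Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the covers of a Shimura curve of discriminant $Dp$ and level $N$, and of its Atkin-Lehner quotient at $p$, by Mumford curves uniformised by the $p$-adic upper half-plane. For all $D$, $N$ and $p$ we find the least degree of such a cover, of a Galois cover and of a congruence cover. We give free generators and good fundamental domains for the corresponding Schottky groups. This removes the three hypotheses of a theorem of Amor\'os and Milione, among them class number one. The least degree divides $12$, and for the Shimura curve it is always attained by a Galois cover. Congruence covers attain it outside explicit families, in which their degree is larger by a factor of exactly $2$ or $4$.
\end{abstract}

{\small
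\textbf{Mathematics Subject Classification (2020)} 11G18, 11R52, 14G22, 20E08.

\textbf{Keywords} Shimura curves, Mumford curves, Schottky groups, congruence subgroups.}

\section*{Introduction}

Let $D$ be a product of an odd number of distinct primes, let $N\geq1$ be prime to $D$, and let $p\nmid DN$ be a prime. The theorem of \v{C}erednik and Drinfel'd presents the Shimura curve $X=X(Dp,N)$ and its Atkin-Lehner quotient $X/w_p$ as quotients of the $p$-adic upper half-plane $\Hp$ by two groups $\Gamma_+\subset\Gamma$. Both groups come from an Eichler order $\OO$ of level $N$ in the definite quaternion algebra of discriminant $D$. They may have torsion, so in order to apply Mumford's theory on $\Hp$ one passes to a torsion-free subgroup $S$ of finite index in $\Gamma_+$ or $\Gamma$. We call the Mumford curve $S\backslash\Hp$ a \emph{Schottky cover} of $X$ or $X/w_p$, respectively. Its degree is the index of $S$. It is \emph{Galois} if $S$ is normal, and a \emph{congruence cover} if $S$ is a congruence subgroup.

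Gerritzen and van der Put \cite[Ch.~IX]{GvdP} constructed such covers for $(D,N)=(2,1)$. Amor\'os and Milione \cite{AM} obtained, for odd $p$, a cover of degree $\#(\OO^\times/\Z^\times)$ and genus $(p+1)/2$ whose Schottky group is generated by quaternions of norm $p$. They assume that $\OO$ has class number one, that its units modulo $\pm1$ represent the invertible classes modulo a divisor $\xi$ of $2$, and that no quaternion of norm $p$ congruent to $1$ modulo $\xi$ has trace zero. The first two assumptions leave ten pairs $(D,N)$. Their curve is a cover of $X/w_p$, and their statement should be read in that way: for $(D,N,p)=(13,1,3)$ it has genus $2$, whereas $X$ has genus $3$.

Later general constructions also start from class number one. For maximal orders of class number one over totally real fields, and almost all primes, Mendel and Yu \cite{MY} find congruence lattices acting simply transitively on the vertices of the Bruhat-Tits tree. These need not be torsion-free. Mendel and Vdovina \cite{MV} give torsion-free families acting on products of trees. For an individual order of any class number, the quotient of the tree can be computed by the algorithms of \cite{FM}, \cite{MT} and \cite{MV}.

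Here we treat every triple $(D,N,p)$, including $p=2$. Say that a monic quadratic polynomial in $\Z[x]$ \emph{occurs} if it has a root modulo $N$ and is irreducible over $\Q_\ell$ for every prime $\ell\mid D$. Let $e_i$, $e_\omega$, $e_\pi$ be $1$ or $0$ according as $x^2+1$, $x^2+x+1$, $x^2+p$, respectively, occurs or not. Put
\[
m_+=\begin{cases}12&\text{if }(D,N)=(2,1),\\ 2^{e_i}3^{e_\omega}&\text{otherwise,}\end{cases}
\qquad
m=\begin{cases}2m_+&\text{if $p=2$ and $e_i=1$},\\ \mathrm{lcm}(m_+,2^{e_\pi})&\text{otherwise,}\end{cases}
\]
and $\mu=\frac{N}{12}\prod_{\ell\mid D}(\ell-1)\prod_{\ell\mid N}(1+1/\ell)$. Both $m_+$ and $m$ divide $12$. Theorems \ref{galois} and \ref{generators} give the following.

\begin{teoA}
Let $(D,N,p)$ be arbitrary.
\begin{enumerate}[$(a)$]
\item The least degree of a Schottky cover of $X$ is $m_+$. It is attained by a Galois cover, of genus $1+m_+\mu(p-1)$. The Galois group is $A_4$ for $(D,N)=(2,1)$, is $S_3$ for $(D,N)=(3,1)$, and can be taken cyclic otherwise.
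\item The least degree of a Schottky cover of $X/w_p$ is $m$, and a cover of this degree has genus $1+m\mu(p-1)/2$. It can be taken Galois, with group described as in $(a)$, except for $(D,N,p)=(2,1,3)$ and $(3,1,2)$. In these two cases $m=12$, and the least degree of a Galois Schottky cover is $24$ and $36$, respectively.
\item Each of these covers has an explicit good fundamental domain, with respect to an explicit free system of generators. The generators are quaternions of $\OO$ whose norms are powers of $p$ not exceeding $(pDN)^C$, where $C$ is an absolute constant.
\end{enumerate}
\end{teoA}

The covers in \cite{AM} are defined by congruences, and one would like the same to be possible in degrees $m_+$ and $m$ in general. This is false, and we determine all the exceptions (Theorems \ref{cong+} and \ref{cong}). Let $(P_k)$ be the condition that every prime factor of $DN$ not dividing $k$ is congruent to $\pm1$ modulo $k$.

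\begin{teoB}
Let $c_+$ and $c$ be the least degrees of a congruence Schottky cover of $X$ and of $X/w_p$.
\begin{enumerate}[$(a)$]
\item If $m_+\in\{2,6\}$, $Dp$ is even and $(P_8)$ holds, then $c_+=2m_+$. Otherwise $c_+=m_+$.
\item We have $c=m$ outside the following four families:
\begin{enumerate}[$(1)$]
\item $D$ is even, $m_+\in\{2,6\}$, and one of the numbers $2$, $2p$ is a square modulo all odd prime factors of $DN$;
\item $D$ is odd, $p\equiv3\bmod4$, $e_i=e_\pi=1$, and $(P_8)$ holds;
\item $p=2$, $e_i=1$, and $(P_{16})$ holds;
\item $p=2$, $3\mid D$, $e_i=0$, $e_\omega=1$, and $(P_9)$ holds.
\end{enumerate}
For the members of family $(1)$ with $e_\omega=0$, $e_\pi=1$, $p\equiv11\bmod24$ and $(P_{16})$, we have $c=4m=8$. For all other members of the four families, $c=2m$.
\end{enumerate}
\end{teoB}

Part $(c)$ of Theorem A holds for these covers too. For $X$ we also find the least degree of a cover that is both Galois and congruence (Proposition \ref{both}). We do not determine that last number for $X/w_p$. The existence of a cyclic cover of least degree extends to all totally real fields, apart from finitely many discriminants and levels for each field (Corollary \ref{totreal}).

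Several ingredients are known. The least index of a free subgroup of a finitely generated virtually free group is the least common multiple of the orders of its finite subgroups (cf.\ \cite[II.2.6]{Se}). That argument gives no control over normality or congruence, which are the subject of this paper. The stabilisers in the tree were studied by Kurihara \cite{Ku}, and cyclic quotients of free products of cyclic groups are used in \cite{Br} to cover $\PP^1$ by Mumford curves. Reduction modulo $2$ is the tool of \cite{GvdP}, \cite{LPS} and \cite{AM}, while other moduli and non-normal subgroups appear in \cite{MY}. The sign of a permutation obstructs torsion-free subgroups of Fuchsian groups in \cite{EEK}; we use the same idea against congruence subgroups.

Section \ref{S1} recalls the uniformisation and restates the problem in terms of actions on finite sets. Section \ref{S2} describes the torsion of $\Gamma$ and its small congruence quotients. The least degrees are found in Section \ref{S3}, and the generators and fundamental domains in Section \ref{S4}. Section \ref{S5} contains examples.

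\subsection*{Notation}
The letter $\ell$ denotes a prime different from $p$, and a subscript $\ell$ on an algebra or an order denotes completion. We write $\Nm$ for the reduced norm, $C_n$ for the cyclic group of order $n$, and $V_4=C_2\times C_2$. The Bruhat-Tits tree of $\PGL_2(\Q_p)$ is $\Tp$, and $\Q_{p^2}$ is the unramified quadratic extension of $\Q_p$.

\section{$p$-adic uniformisation and Schottky covers}\label{S1}

\subsection{The uniformising groups}
Let $H\supset\OO$ be the definite quaternion algebra of discriminant $D$. Put $R=\OO[1/p]$, and let $R^1$ be its group of elements of norm $1$. An isomorphism $\OO\otimes\Z_p\simeq\mathrm{M}_2(\Z_p)$ makes
\[
\Gamma=R^\times/\Z[1/p]^\times\qquad\text{and}\qquad\Gamma_+=R^1/\{\pm1\}
\]
discrete cocompact subgroups of $\PGL_2(\Q_p)$. The letter $\Delta$ stands for either of them unless otherwise stated. Each element of $\Gamma$ has a representative of norm $1$ or $p$. If $\ell\nmid D$, we identify $\OO_\ell$ with the ring of matrices in $\mathrm{M}_2(\Z_\ell)$ whose lower left entry lies in $N\Z_\ell$.

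\begin{teo}[\v{C}erednik, Drinfel'd; see \cite{BC}, \cite{JL}]
The rigid analytic curve attached to $X$ is isomorphic to $\Gamma_+\backslash\Hp$ over $\Q_{p^2}$. The one attached to $X/w_p$ is isomorphic to $\Gamma\backslash\Hp$ over $\Q_p$.
\end{teo}

Our covers of $X$ and $X/w_p$ are accordingly defined over $\Q_{p^2}$ and $\Q_p$.

Let $G_\ell$ be the group of elements of norm $1$ in $\OO_\ell$, and let $G=\prod_{\ell\neq p}G_\ell$. We use the following facts from \cite[Ch.~III and V]{Vi}. By strong approximation, $R^1$ is dense in $G$, every locally principal right ideal of $R$ is principal, and $[\Gamma:\Gamma_+]=2$. The $\Gamma$-orbits of vertices of $\Tp$ correspond to the right ideal classes of $\OO$. Their stabilisers lie in $\Gamma_+$, and the orders $a_1,\dots,a_h$ of these stabilisers satisfy Eichler's mass formula $\sum1/a_j=\mu$.

\subsection{Schottky groups and finite sets}

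\begin{defn}
A non-empty finite $\Delta$-set is a \emph{Schottky set} if no element of prime order in $\Delta$ has a fixed point on it.
\end{defn}

The point stabilisers of a Schottky set $Y$ are torsion-free, of index at most $\#Y$. Conversely, $\Delta/S$ is a Schottky set if $S$ is torsion-free of finite index.

\begin{lemma}\label{index}
Let $S\subset\Delta$ be torsion-free of finite index.
\begin{enumerate}[$(a)$]
\item The order of every finite subgroup of $\Delta$ divides $[\Delta:S]$.
\item If $d=[\Gamma:S]$, then $S\backslash\Tp$ has $d\mu$ vertices and $S\backslash\Hp$ has genus $1+d\mu(p-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finite subgroups act freely on the cosets of $S$. This gives $(a)$, and shows that the $j$-th $\Gamma$-orbit of vertices splits into $d/a_j$ orbits of $S$. The genus of a Mumford curve is the first Betti number of its reduction-graph, which is here the $(p+1)$-regular graph $S\backslash\Tp$.
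\end{proof}

\begin{defn}
A subgroup of $\Delta$ is a \emph{congruence subgroup} if it contains the image of $R^1\cap(1+MR)$ for some positive integer $M$ prime to $p$. A homomorphism from $\Delta$ to a finite group, or an action on a finite set, is \emph{congruence} if its kernel is.
\end{defn}

If $f$ is a congruence homomorphism, the map it induces on $R^1$ extends continuously to $G$. We denote the extension by $f$ too. The groups $f(G_\ell)$ commute with one another, and $f(x)=\prod_\ell f(x_\ell)$ for $x\in R^1$, where $x_\ell$ is $x$ viewed in the factor $G_\ell$. By continuity, $f(\alpha g\alpha^{-1})=f(\alpha)f(g)f(\alpha)^{-1}$ for $\alpha\in\Delta$ and $g\in G$.

\section{Torsion and modular arithmetic in definite quaternion algebras}\label{S2}

\subsection{Finite subgroups}

\begin{lemma}\label{localglobal}
Let $t,n\in\Z$ with $t^2<4n$, and let $\Sigma$ be a finite set of primes $\ell\neq p$ containing the prime factors of $DN$. For each $\ell\in\Sigma$, let $z_\ell\in\OO_\ell$ have trace $t$ and norm $n$. Then some $z\in R$ is $\OO_\ell^\times$-conjugate to $z_\ell$ for all $\ell\in\Sigma$.
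\end{lemma}

\begin{proof}
The polynomial $x^2-tx+n$ is irreducible at every place ramified in $H$, so it has a root $y\in H$. Choose $g_\ell\in H_\ell^\times$, almost all equal to $1$, such that $g_\ell^{-1}yg_\ell$ lies in $\OO_\ell$ for all $\ell\neq p$ and equals $z_\ell$ for $\ell\in\Sigma$. The right ideal of $R$ with completions $g_\ell\OO_\ell$ has a generator $g$. Take $z=g^{-1}yg$.
\end{proof}

Suppose that $\alpha\in R^\times$ has trace $t$ and norm $n\in\{1,p\}$, and that its class has finite order $k>1$. Then $\alpha/\bar\alpha$ is a primitive $k$-th root of unity in $\Q(\alpha)$. Hence $k=2,3,4$ or $6$, and $t^2/n=2+\alpha/\bar\alpha+\bar\alpha/\alpha$ equals $0,1,2$ or $3$, respectively. The elements of prime order are therefore of three \emph{types}, represented by quaternions with
\[
\text{type }i:\ (t,n)=(0,1),\qquad\text{type }\omega:\ (t,n)=(-1,1),\qquad\text{type }\pi:\ (t,n)=(0,p).
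\]
The first two lie in $\Gamma_+$ and the third does not.

\begin{lemma}\label{torsion}
Elements of type $i$, $\omega$, $\pi$ exist exactly when $e_i$, $e_\omega$, $e_\pi$, respectively, equals $1$. Elements of order $4$ exist exactly when $p=2$ and $e_i=1$. Elements of order $6$ exist exactly when $p=3$ and $e_\omega=1$, and then $e_\pi=1$. No element of order $4$ or $6$ lies in $\Gamma_+$.
\end{lemma}

\begin{proof}
Let $P=x^2-tx+n$. For $\ell\mid D$, the order $\OO_\ell$ has an element with characteristic polynomial $P$ if and only if $P$ is irreducible over $\Q_\ell$. For $\ell\mid N$, the upper left entry $a$ of such an element satisfies $P(a)\in N\Z_\ell$. Conversely, given such an $a$, the matrix $\mat{a}{1}{-P(a)}{t-a}$ will do. Lemma \ref{localglobal} now gives the first assertion.

Order $4$ requires $t^2=2n$, so $n=p=2$, and the square is of type $i$. Order $6$ requires $n=p=3$; the square is then of type $\omega$ and the cube of type $\pi$. Conversely, $1+x$ has order $4$ if $p=2$ and $x^2=-1$, and $1-x$ has order $6$ if $p=3$ and $x^2+x+1=0$.
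\end{proof}

We state the next lemma over a number field, for use in Corollary \ref{totreal}.

\begin{lemma}\label{dihedral}
Let $F$ be a totally real field and $A$ the ring of its elements that are integral outside a prime $\mathfrak p$. Let $\mathcal R$ be an $A$-order of reduced discriminant $\mathfrak m$ in a totally definite quaternion algebra over $F$. If $\mathcal R^\times/A^\times$ contains $V_4$, then $\mathfrak m\mid4$. If it contains a dihedral group of order $2q$, with $q$ an odd prime, then $\cos(2\pi/q)\in F$ and $\mathfrak m\mid q$. If it contains neither, its finite subgroups are cyclic.
\end{lemma}

\begin{proof}
Let $x,y\in\mathcal R^\times$ represent generators of $V_4$. They are pure and not proportional, so they do not commute. Taking norms shows that $xyx^{-1}=\pm y$, so they anticommute. As $x^2,y^2\in A^\times$, the suborder with basis $1,x,y,xy$ has reduced discriminant $4A$.

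In the dihedral case let $x$ represent a rotation of order $q$ and $y$ a reflection. Then $\zeta=x/\bar x\in\mathcal R$ is a primitive $q$-th root of unity with $\zeta+\zeta^{-1}\in F$, and $y\zeta y^{-1}=\zeta^{-1}$. The suborder $A[\zeta]\oplus A[\zeta]y$ has reduced discriminant $(\zeta-\zeta^{-1})^2A$, which divides $q$.

Finally, a non-cyclic finite subgroup of $\PGL_2(\mathbb C)$ is dihedral, $A_4$, $S_4$ or $A_5$, so it contains one of the groups above.
\end{proof}

\begin{prop}\label{finite}
If $(D,N)\neq(2,1),(3,1)$, every finite subgroup of $\Gamma$ is cyclic. In all cases, the least common multiple of the orders of the finite subgroups is $m_+$ for $\Gamma_+$ and $m$ for $\Gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{dihedral}, $V_4$ can occur only if $DN\mid4$, that is, for $(D,N)=(2,1)$. The only possible $q$ is $3$, and $S_3$ can occur only for $(3,1)$. For $(2,1)$ there is neither an $S_3$ nor an element of order $4$, so a finite subgroup is $V_4$, $A_4$ or a subgroup of $C_6$. Here $\OO^\times/\Z^\times\simeq A_4$. For $(3,1)$ a finite subgroup is cyclic or $S_3$, and $\OO^\times/\Z^\times\simeq S_3$. The rest follows from Lemma \ref{torsion}.
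\end{proof}

\subsection{Reduction maps}\label{maps}
An action \emph{detects} a type if no element of that type has a fixed point. A product of sets which between them detect all the types present in $\Delta$ is a Schottky set. We regard a character as an action on its image. All the following homomorphisms are congruence.

\medskip
\emph{Parity.} The character $\varepsilon:\Gamma\to\{\pm1\}$ with kernel $\Gamma_+$ detects type $\pi$.

\medskip
\emph{Primes dividing $DN$.} For $\ell\mid D$, let $\lambda_\ell:\OO_\ell\to\F_{\ell^2}$ be the residue map, and let $T_\ell\subset\F_{\ell^2}^\times$ be the subgroup of order $n_\ell=\ell+1$. For $\ell\mid N$, let $\lambda_\ell:\OO_\ell\to\F_\ell$ be the upper left entry modulo $\ell$, and let $T_\ell=\F_\ell^\times$, of order $n_\ell=\ell-1$. In both cases $\lambda_\ell$ is a ring homomorphism, and it maps $G_\ell$ onto $T_\ell$ with pro-$\ell$ kernel. Define
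\[
\tau_\ell:\Gamma\to T_\ell,\qquad\tau_\ell(\alpha)=\lambda_\ell(\alpha/\bar\alpha)=\lambda_\ell(\alpha)^2/\Nm(\alpha).
\]
An element of finite order prime to $\ell$ keeps its order under $\tau_\ell$, because $\alpha/\bar\alpha$ is a root of the corresponding cyclotomic polynomial. For odd $\ell$, Euler's criterion gives
\begin{equation}\label{euler}
\tau_\ell(\alpha)^{n_\ell/2}=\leg{\Nm(\alpha)}{\ell}.
\end{equation}
If $e_\omega=1$, then $3\mid n_\ell$ for all $\ell\mid DN$ other than $3$, and $(P_9)$ says that $9$ divides all these $n_\ell$. If $e_i=1$, then $4\mid n_\ell$ for all odd $\ell\mid DN$, and $(P_{2^k})$ says that $2^k$ divides all these $n_\ell$. In the latter case put $\chi_\ell=\tau_\ell^{n_\ell/4}$, viewed as a character with values in the complex fourth roots of unity. For odd squarefree $d\mid DN$ put $\chi_d=\prod_{\ell\mid d}\chi_\ell$. Then
\begin{equation}\label{chi}
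\chi_d(\alpha)^2=\leg{\Nm(\alpha)}{d}\ \text{ for all }\alpha,\qquad\chi_d(\alpha)=\leg{2}{d}\ \text{ for every involution }\alpha.
\end{equation}

\emph{Reduction modulo $2$.} Let $p$ be odd. For odd $D$, reduction gives $r_2:\Gamma\to\mathrm{GL}_2(\F_2)\simeq S_3$. For even $D$ it gives $r_2:\Gamma\to(\OO_2/2\OO_2)^\times\simeq\F_4\rtimes\F_4^\times\simeq A_4$. If $r_2(\alpha)=1$, then $4$ divides $\Nm(\alpha-1)=n-t+1$. For the three types this number is $2$, $3$ and $p+1$. So $\ker r_2$ has no element of type $i$ or $\omega$, and none of type $\pi$ if $p\equiv1\bmod4$. If $D$ is even and $p\equiv3\bmod4$, then all elements of type $\pi$ lie in $\ker r_2$, since $\OO_2$ contains every integral element of $H_2$.

\medskip
\emph{Reduction modulo $3$, split case.} If $3\nmid Dp$, the action on $\PP^1(\F_3)$ gives $r_3:\Gamma\to S_4$, with $r_3(\Gamma_+)\subset A_4$. It detects type $i$, and also type $\pi$ if $p\equiv1\bmod3$, since the characteristic polynomial then has no root modulo $3$. An element of type $\omega$ is not scalar modulo $3$, because $9\nmid t^2-4n$. It therefore maps to a $3$-cycle.

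\medskip
\emph{Reduction modulo $3$, ramified case.} Let $3\mid D$. Write $\OO_3=W\oplus Wj$, where $W$ is the unramified quadratic extension of $\Z_3$, $j^2=-3$ and $ja=\bar aj$. An element of $G_3$ is congruent modulo $3$ to $(1+zj)a$, with $z,a\in\F_9$ and $a\bar a=1$. Since $a(zj)a^{-1}=a^2zj$ and $a^2=\pm1$, the rule $u\mapsto a^2u+z$ defines an action of $\Gamma_+$ on $\F_9/L$ for any line $L\subset\F_9$. Take $L$ to be spanned by an element of norm $-1$. This gives $s_3:\Gamma_+\to S_3$.

An element of type $i$ has $a^2=-1$, so it maps to a transposition. An element of type $\omega$ is $(-1+x+yj)/2$ with $x,y\in W$ and $x\bar x+3y\bar y=3$. Thus $a=1$, and $z=-y$ has norm $1$, so the element maps to a $3$-cycle. Hence $\ker s_3$ is torsion-free.

\begin{lemma}\label{sets}
\begin{enumerate}[$(a)$]
\item Some congruence $\Delta$-set with three elements detects type $\omega$, except possibly when $\Delta=\Gamma$, $p=2$ and $3\mid D$.
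\item If $D$ is even, $\Gamma$ has a congruence Schottky set with twelve elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$ use $r_2$ if $p$ is odd, and $r_3$ or $s_3$ if $p=2$, composing with $S_4\to S_3$ where necessary. For $(b)$, if $p\equiv1\bmod4$, let $\Gamma$ act on $A_4$ through $r_2$. If $p\equiv3\bmod4$, let it act through $(r_2,\varepsilon)$ on the cosets of $\langle(v,-1)\rangle$ in $A_4\times\{\pm1\}$, where $v$ is an involution. Types $i$ and $\omega$ map to non-trivial elements of $A_4\times\{1\}$, and type $\pi$ maps to $(1,-1)$. None of these is conjugate to $(v,-1)$.
\end{proof}

We write $Y_\omega$ for the set in $(a)$ if $e_\omega=1$, and for a single point if $e_\omega=0$.

\subsection{Small congruence quotients}

\begin{lemma}\label{local}
Let $f:G_\ell\to Q$ be a continuous homomorphism to a finite group.
\begin{enumerate}[$(a)$]
\item If $\ell\nmid DN$, then $f(G_\ell)$ is generated by the conjugates of $f\big(\mat{1}{\Z_\ell}{0}{1}\big)$. In particular, $f$ is trivial if $\ell\nmid\#Q$.
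\item If $\ell\mid DN$ and $\ell\nmid\#Q$, then $f$ factors through $\lambda_\ell$. In particular, if $k\mid n_\ell$ and $x\in G_\ell$ satisfies $x^k=1$, then $f(x)$ is an $(n_\ell/k)$-th power in $Q$.
\item If $\ell=2$ divides $D$ and $Q$ is a $2$-group, then $f$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ holds because elementary matrices generate $\SL_2(\Z_\ell)$. Part $(b)$ holds because $G_\ell\to T_\ell$ has pro-$\ell$ kernel and cyclic image.

Part $(c)$ is a case of Riehm's results \cite{Ri}, and we recall the argument. Write $\OO_2=W\oplus Wj$ with $W$ unramified, $j^2=2$ and $ja=\bar aj$. Put $U_k=G_2\cap(1+j^k\OO_2)$. The coefficient of $j^k$ identifies $U_k/U_{k+1}$ with $\F_4$ for odd $k$, and embeds it in $\F_2$ for even $k$. For odd $k$, conjugation by a primitive cube root of unity acts as a non-trivial scalar. For even $k$, the commutator of elements of $U_1$ and $U_{k-1}$ with coefficients $a$ and $b$ has coefficient $a\bar b-\bar ab$, which can be $1$. So commutators generate every $U_k/U_{k+1}$. Hence the closure of the commutator subgroup of $G_2$ is $U_1$, which has index $3$.
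\end{proof}

Assume that $e_i=1$, so that $4\nmid N$. If $Dp$ is odd, put $\beta=\mathrm{sgn}\circ r_2$. If moreover $N$ is even, then $\beta$ sends $\mat{a}{b}{2c}{d}\in\OO_2^\times$ to $(-1)^b$, and we let $\beta'$ be the character $(-1)^c$. Both equal $-1$ on type $i$, since $-a^2-2bc=1$ forces $bc$ to be odd. Define a group of characters of $\Gamma$ by
\[
B=\{1\}\ \text{ if $Dp$ is even},\qquad B=\langle\beta\rangle\ \text{ if $DpN$ is odd},\qquad B=\langle\beta,\beta'\rangle\ \text{ if $N$ is even}.
\]

\begin{lemma}\label{quadratic}
Let $e_i=1$. Every congruence character $\Gamma_+\to\{\pm1\}$ is the restriction of some $\eta\chi_d$, with $\eta\in B$ and $d$ an odd squarefree divisor of $DN$. The congruence characters $\Gamma\to\{\pm1\}$ are the characters $\eta\chi_d\varepsilon^k$ with $\leg{p}{d}=1$.
\end{lemma}

\begin{proof}
Extend a character of $\Gamma_+$ to $G$. By Lemma \ref{local}, its component at an odd $\ell$ is trivial or, if $\ell\mid DN$, possibly $\lambda_\ell^{n_\ell/2}=\chi_\ell$. There is no contribution from $2$ if $Dp$ is even. If $DpN$ is odd, $G_2$ is topologically generated by two conjugate elementary matrices, so it has at most two characters with values $\pm1$. If $N$ is even, $G_2$ is the closure of $\Gamma_0(2)=\langle\mat1101,\mat1021\rangle$, so it has at most four. In both cases $B$ accounts for all of them.

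A character of $\Gamma$ is determined by its restriction to $\Gamma_+$ up to a power of $\varepsilon$. By \eqref{chi}, the square of $\eta\chi_d\varepsilon^k$ is trivial exactly when $\leg pd=1$.
\end{proof}

\section{Mumford curves of least degree covering Shimura curves}\label{S3}

By Lemma \ref{index} and Proposition \ref{finite}, the degree of a Schottky cover of $X$ is a multiple of $m_+$, and that of a Schottky cover of $X/w_p$ is a multiple of $m$. We use this throughout the section.

\subsection{Galois covers}
Let $K$ be a finite extension of $\Q_p$. A discrete cocompact subgroup of $\PGL_2(K)$ acts without inversions on the barycentric subdivision of the tree. It is therefore the fundamental group of a finite graph of finite groups \cite[I.5]{Se}. In other words, it is presented by the vertex groups and one letter $t_e$ for each edge, with relations $t_ext_e^{-1}=y$ identifying the two copies of each edge group, and $t_e=1$ on a maximal subtree. Every finite subgroup is conjugate into a vertex group.

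\begin{prop}\label{cyclic}
Let $\Delta\subset\PGL_2(K)$ be any discrete cocompact subgroup whose finite subgroups are cyclic, and let $M$ be the least common multiple of their orders. Then there is a surjection $\Delta\to C_M$ with torsion-free kernel.
\end{prop}

\begin{proof}
Let $C\neq1$ be a finite subgroup, and let $\delta\in\Delta$ normalise $C$. Then $\delta$ permutes the two fixed points of $C$ in $\PP^1(\overline K)$. If it exchanged them, $\langle C,\delta\rangle$ would be a non-cyclic dihedral group. So $\delta$ fixes both points and centralises $C$. Consequently a character of $C$ can be transported to any conjugate of $C$, independently of the conjugating element.

We now choose injective characters $\theta_C:C\to\Q/\Z$ of all finite subgroups, compatible with conjugation and restriction. Fix a prime $q$. For each conjugacy class of subgroups of order $q$, choose an injective character of one member and transport it to the others. Suppose that the choice has been made up to order $q^k$. For each conjugacy class of subgroups of order $q^{k+1}$, take one member, extend to it the character of its unique subgroup of order $q^k$, and transport the result. The extension is injective because it is so on the subgroup of order $q$. Compatibility is preserved at each step. For general $C$, let $\theta_C$ be the sum of the characters of its Sylow subgroups.

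Define $\rho:\Delta\to\frac1M\Z/\Z$ to be $\theta_C$ on each vertex group $C$ and $0$ on each $t_e$. The compatibility of the $\theta_C$ shows that the relations are respected. The map $\rho$ is injective on every finite subgroup. Hence its kernel is torsion-free and its image has order $M$.
\end{proof}

\begin{teo}\label{galois}
Parts $(a)$ and $(b)$ of Theorem A hold.
\end{teo}

\begin{proof}
The genera are given by Lemma \ref{index}. If $(D,N)\neq(2,1),(3,1)$, apply Propositions \ref{finite} and \ref{cyclic}. For the two remaining pairs, the maps $r_2:\Gamma_+\to A_4$ and $s_3:\Gamma_+\to S_3$, respectively, prove $(a)$. It remains to treat $\Gamma$ for these two pairs.

\emph{The case $p\geq5$.} The target $Q$ of $r_2$ is $A_4$ or $S_3$, respectively, and has order $m$. The map $r_2$ is injective on the vertex groups contained in $\Gamma_+$. Any other vertex group $E$ is the stabiliser of the midpoint of an inverted edge. It sits at a terminal vertex of the graph of groups, with edge group $E_+=E\cap\Gamma_+$ of index $2$.

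Suppose that $E_+\neq1$. As there are no elements of order $4$ or $6$, the group $E$ is $S_3$ or $V_4$. In the first case $r_2$ is injective on $E$, because it is injective on the unique minimal normal subgroup $C_3$. In the second case $E$ is generated by elements of types $i$ and $\pi$, so $H\simeq\left(\frac{-1,-p}{\Q}\right)$. Since $H$ splits at $p$, we get $p\equiv1\bmod4$, and again $r_2$ is injective on $E$.

The groups $E$ with $E_+=1$ are free factors. Thus $\Gamma=\Gamma'*C_2*\dots*C_2$, where $\Gamma'$ is the fundamental group of the rest of the graph of groups. Let $\rho:\Gamma\to Q$ agree with $r_2$ on $\Gamma'$ and send the generator of each factor $C_2$ to an involution. Then $\ker\rho$ is torsion-free, and so it has index $m$.

\emph{The case $(2,1,3)$.} Lemma \ref{sets} gives a cover of degree $12$, and $\ker(r_2,\varepsilon)$ gives a Galois cover of degree at most $24$. The group of any Galois cover contains both $A_4$ and $C_6$, so it cannot have order $12$.

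\emph{The case $(3,1,2)$.} The subgroup $\ker s_3$ has index $12$ in $\Gamma$. The group $(\OO_3/3\OO_3)^\times/\{\pm1\}$ has order $36$. The map from $\Gamma$ to it has torsion-free kernel, because $9\nmid t^2-4n$ for all three types.

Suppose that a Galois cover has group $Q$ of order $12$ or $24$. The order $\OO$ contains $x$ of type $i$ and $y$ of type $\omega$ with $xyx^{-1}=y^{-1}$, and in $\Gamma$ we have $x=(1+x)^2$. In $Q$, the Sylow subgroup $\langle y\rangle$ is not normal, since otherwise every square would centralise it. So it has four conjugates. Its normaliser contains $\langle x,y\rangle\simeq S_3$, so $\#Q=24$ and the normaliser equals this $S_3$. The kernel of the action on the four conjugates is normal in $S_3$ and is neither $\langle y\rangle$ nor $S_3$, so it is trivial. Thus $Q=S_4$ and $x$ is a transposition. But $x$ is a square, which is a contradiction.
\end{proof}

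\begin{cor}\label{totreal}
Consider a totally definite quaternion algebra of discriminant $\mathfrak d$ over a totally real field $F$, an Eichler order of level $\mathfrak n$ in it, and a prime $\mathfrak p\nmid\mathfrak{dn}$. Let $\mathcal R$ be the $A$-order it generates, with $A$ as in Lemma \ref{dihedral}. Assume that $\mathfrak{dn}$ divides neither $4$ nor an odd prime $q$ with $\cos(2\pi/q)\in F$. Let $\Delta$ have finite index in $\mathcal R^\times/A^\times$, and let $M$ be the least common multiple of the orders of its torsion elements. Then the least index of a Schottky group in $\Delta$ is $M$, and it is attained by a normal subgroup with cyclic quotient.
\end{cor}

\begin{proof}
Combine Lemma \ref{dihedral}, Proposition \ref{cyclic} and the proof of Lemma \ref{index}$(a)$.
\end{proof}

\begin{remark}
Some assumption on $\mathfrak{dn}$ is needed. In $F=\Q(\sqrt{29})$ the primes $2$ and $3$ are inert, so $\left(\frac{-1,-1}{F}\right)\simeq\left(\frac{-1,-3}{F}\right)$ has $\mathfrak d=1$. Since $F$ has narrow class number one, all maximal $A$-orders are conjugate. So, for every $\mathfrak p$ and $\mathfrak n=1$, the group $\mathcal R^1/\{\pm1\}$ contains $A_4$ and $S_3$. Its torsion elements have order at most $3$, so its finite subgroups have order dividing $12$. The least index of a Schottky group is therefore $12$, but no group of order $12$ contains both $A_4$ and $S_3$.
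\end{remark}

\subsection{Congruence covers of the Shimura curve}

\begin{teo}\label{cong+}
Part $(a)$ of Theorem B holds.
\end{teo}

\begin{proof}
For $(D,N)=(2,1)$ use $r_2$, and for $e_i=0$ use $Y_\omega$. There remains the case $m_+\in\{2,6\}$. If $Dp$ is odd, then $\beta$ detects type $i$. If $(P_8)$ fails, then some $\chi_\ell$ detects it, by \eqref{chi}. These characters are quadratic on $\Gamma_+$, so the product with $Y_\omega$ is a Schottky set with $m_+$ elements.

Now let $Dp$ be even and assume $(P_8)$. By Lemma \ref{quadratic} and \eqref{chi}, every congruence character $\Gamma_+\to\{\pm1\}$ is trivial on type $i$. This applies to the sign of the action on a congruence Schottky set $Y$. An involution acts on $Y$ as a product of $\#Y/2$ transpositions, so $4\mid\#Y$. Hence $2m_+\mid\#Y$.

Conversely, a set with four elements detects type $i$: use $r_2:\Gamma_+\to A_4$ if $D$ is even, and $r_3$ if $p=2$. The latter is defined because $(P_8)$ implies $3\nmid D$. The product with $Y_\omega$ has $2m_+$ elements.
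\end{proof}

\begin{prop}\label{both}
The least degree of a Galois congruence Schottky cover of $X$ is $c_+$, with two exceptions.
\begin{enumerate}[$(a)$]
\item If $m_+=3$, $3\mid Dp$ and $(P_9)$ holds, it is $6$.
\item If $m_+=2$, $2\mid Dp$ and $(P_{16})$ holds, it is $12$ or $8$ according as $(P_{32})$ holds or not.
\end{enumerate}
\end{prop}

\begin{proof}
Section \ref{maps} gives a congruence homomorphism with torsion-free kernel from $\Gamma_+$ to $A_4$ if $2\mid D$ or $3\nmid Dp$, and one to $S_3$ if $2\nmid Dp$ or $3\mid D$. At least one of them is always available. The first is available when $m_+=12$ or $c_+=2m_+$, and it yields a cubic character detecting type $\omega$. This settles the case $c_+=12$. If $c_+=6$, use the map to $S_3$, or else this cubic character together with the quadratic character of the previous proof. The cases $c_+\leq2$ are clear.

Let $c_+=3$. A cubic congruence character detects type $\omega$ if $3\nmid Dp$, as just seen. If $(P_9)$ fails at $\ell$, then $\tau_\ell^{n_\ell/3}$ is such a character. In case $(a)$, let $y$ be of type $\omega$. Every cubic character of $G$ kills $y_\ell$ for $\ell\neq3$, by Lemma \ref{local}. If $p\neq3$, then $3\mid D$ and $H_3\simeq\left(\frac{-3,-1}{\Q_3}\right)$. So $y_3$ is inverted by an element $x\in G_3$ with $x^2=-1$, and is killed too. Degree $3$ is therefore impossible. In particular the map to $A_4$ is not available, and the map to $S_3$ gives degree $6$.

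Let $c_+=4$, so that $m_+=2$, $Dp$ is even and $(P_8)$ holds. Every degree is a multiple of $4$ by the previous proof, and the map to $A_4$ gives a degree at most $12$. Let $k\in\{2,3\}$. If $(P_{2^{k+2}})$ holds, Lemma \ref{local} shows that every congruence homomorphism to a group of order $2^k$ kills type $i$. If it fails, some odd $\ell\mid DN$ has $2^a\,\|\,n_\ell$ with $a\leq k+1$. Then $\tau_\ell^{n_\ell/2^a}$ detects type $i$, and has order dividing $2^k$ on $\Gamma_+$ by \eqref{euler}.
\end{proof}

\subsection{Congruence covers of the Atkin-Lehner quotient}

\begin{teo}\label{cong}
Part $(b)$ of Theorem B holds.
\end{teo}

\begin{proof}
We know that $m\mid c$ and $c\leq2c_+$. We shall also use the following observation, for $e_i=1$ and odd $\ell\mid DN$.
\begin{quote}
$(*)$ If $4\,\|\,n_\ell$, or if $8\,\|\,n_\ell$ and $\leg p\ell=1$, then a congruence character of $\Gamma$ of order dividing $4$ detects types $i$ and $\pi$.
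\end{quote}
Indeed, $\chi_\ell$ works in the first case, and $\tau_\ell^{n_\ell/8}$ works in the second by \eqref{euler}.

\medskip
\emph{Step 1: $e_i=0$.} Here $m=2^{e_\pi}3^{e_\omega}$. The set $Y_\omega$, combined with $\varepsilon$ if $e_\pi=1$, gives $c=m$ unless $p=2$, $3\mid D$ and $e_\omega=1$. In that case $e_\pi=0$, since $-2$ is a square in $\Q_3$. So $m=3$ and $c\in\{3,6\}$. If $(P_9)$ fails at $\ell$, then $\tau_\ell^{n_\ell/3}$ gives $c=3$.

Assume $(P_9)$. Let $f:\Gamma\to S_3$ be a congruence homomorphism and let $y$ be of type $\omega$. For $\ell\geq5$, Lemma \ref{local} shows that $f(y_\ell)$ is a cube of order dividing $3$, so it is trivial. Hence $f(y)=f(y_3)$. As in the previous proof, choose $x\in G_3$ with $x^2=-1$ inverting $y_3$. The element $1+x$ has norm $2$, so in $H_3$ it equals $\alpha g$ with $\alpha\in R$ of norm $2$ and $g\in G_3$. Under $f$, conjugation by $1+x$ on $G_3$ becomes conjugation by $\sigma=f(\alpha)f(g)$. Since $(1+x)^2=2x$, we get
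\[
f(y_3)^{-1}=\sigma^2f(y_3)\sigma^{-2}=f(y_3),
\]
the last equality because $\sigma^2$ and $f(y_3)$ lie in $A_3$. Thus $f(y)=1$ and $c=6$. This is family (4).

\medskip
\emph{Step 2: $e_i=1$ and $p=2$.} Here $m=2m_+=4\cdot3^{e_\omega}$. If $(P_8)$ fails, then $c\leq2c_+=m$. If $(P_8)$ holds and $(P_{16})$ fails at $\ell$, then $3\nmid D$, $8\,\|\,n_\ell$ and $\leg2\ell=1$. So $(*)$ and $Y_\omega$ give $c=m$.

Assume $(P_{16})$. The prime factors of $D$ are $-1$ and those of $N$ are $1$ modulo $8$, so $e_\pi=1$. Each $\chi_\ell$ is a power of $\tau_\ell^4$, so it is trivial on all elements of order $2$ or $4$. By Lemma \ref{quadratic}, a congruence character $\Gamma\to\{\pm1\}$ then takes the same value on elements of order $4$ as on those of type $\pi$. On a Schottky set with $m$ elements, however, an element of order $4$ is a product of an odd number of $4$-cycles, and an involution is a product of an even number of transpositions. Their signs differ, so $c\neq m$. As $c\leq2c_+=2m$, we get $c=2m$. This is family (3).

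\medskip
\emph{Step 3: $e_i=1$ and $p$ odd.} For $(D,N)=(2,1)$, Lemma \ref{sets} gives $c=12=m$. Otherwise $m=m_+\in\{2,6\}$. Call a congruence character $\Gamma\to\{\pm1\}$ \emph{good} if it equals $-1$ on all involutions. A good character, together with $Y_\omega$, gives $c=m$. Conversely, if $c/m$ is odd, the sign of the action on a congruence Schottky set with $c$ elements is good. So $2m\mid c$ if there is no good character.

Let $D$ be even. By Lemma \ref{quadratic} and \eqref{chi}, a good character exists if and only if some $d$ has $\leg pd=1$ and $\leg2d=-1$. The divisors $d$, taken modulo squares, form an $\F_2$-vector space on which both symbols are linear. There is no such $d$ exactly when $\leg2\cdot$ is trivial or equal to $\leg p\cdot$. This is family (1).

Let $D$ be odd. If $p\equiv1\bmod4$ or $e_\pi=0$, then $\beta$ is good. So assume that $p\equiv3\bmod4$ and $e_\pi=1$. Note that, whatever the parity of $D$,
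\begin{equation}\label{square}
e_i=e_\pi=1\quad\Longrightarrow\quad\leg p\ell=1\ \text{ for all odd }\ell\mid DN,
\end{equation}
because $-1$ and $-p$ then have the same Legendre symbol. If $(P_8)$ fails at $\ell$, it follows that $\chi_\ell$ is good. Assume $(P_8)$. Then every $\chi_d$ is trivial on involutions, and evaluation on type $i$ shows that a good character $\eta\chi_d\varepsilon^k$ must have $\eta=\beta$ or $\beta'$. By Lemma \ref{localglobal}, there are elements of type $\pi$ that are $\OO_2^\times$-conjugate to each of
\[
\begin{pmatrix}1&1\\-(p+1)&-1\end{pmatrix},\qquad\begin{pmatrix}1&-(p+1)/2\\2&-1\end{pmatrix}.
\]
On these matrices $\beta$ takes the values $-1,1$, and $\beta'$, when defined, takes the values $1,-1$. So no character is good, and $2m\leq c\leq2c_+=2m$. This is family (2).

\medskip
\emph{Step 4: the value of $c$ in family $(1)$.} We know that $2m\mid c$. If $e_\omega=1$, Lemma \ref{sets} gives $c=12=2m$. Let $e_\omega=0$, so that $m=2$ and $c\in\{4,8\}$. If $p\equiv1\bmod4$ or $e_\pi=0$, the action on four points through $r_2:\Gamma\to A_4$ gives $c=4$.

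Assume that $p\equiv3\bmod4$ and $e_\pi=1$. As $2\mid D$, we have $p\equiv3\bmod8$. Also $p\neq3$, since for $p=3$ and odd $N$ we have $e_\pi=e_\omega$. By \eqref{square}, the condition defining the family is now $(P_8)$, so $3\nmid DN$. If $p\equiv1\bmod3$, then $r_3$ gives $c=4$. If $(P_{16})$ fails, then $(*)$ gives $c=4$.

There remains the case where $p\equiv11\bmod24$ and $(P_{16})$ holds. Suppose that $c=4$. Then some congruence homomorphism $f:\Gamma\to S_4$ sends every involution to a double transposition. Let $x$ be of type $i$ and $z$ of type $\pi$. For $\ell\geq5$, Lemma \ref{local} shows that $f(x_\ell)$ is a fourth power of order dividing $4$, so it is trivial. Hence $f(x_\ell)\neq1$ for some $\ell\in\{2,3\}$. By the same lemma, $f(G_\ell)$ has no subgroup of index $2$. It also has even order, so it is $A_4$.

We claim that $z$ normalises a subgroup $U\subset G_\ell$ whose image has order $3$. If $\ell=2$, the field $\Q_2(z)$ is unramified, since $-p\equiv5\bmod8$. Let $U$ be its group of cube roots of unity, which is a Sylow $3$-subgroup of $G_2$. If $\ell=3$, then $z$ is diagonalisable over $\Z_3$, since $-p\equiv1\bmod3$. Let $U$ be the upper unipotent group in a basis of eigenvectors. Its image is a $3$-group, and is non-trivial by Lemma \ref{local}$(a)$. This proves the claim.

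The group $f(U)$ fixes exactly one of the four points, so $f(z)$ fixes that point too. This contradiction shows that $c=8$.
\end{proof}

\section{Generators, fundamental domains and reduction-graphs}\label{S4}

Let $S\subset\Gamma$ be any torsion-free subgroup of finite index $d$. Put $n=d\mu$ and $g=1+n(p-1)/2$. We apply Schreier's choice of least representatives to the action of $S$ on ideals.

The vertices of $\Tp$ are the locally principal right ideals $J\subset\OO$ of $p$-power norm that are not contained in $p\OO$. The class of $\alpha\in R^\times$ sends $J$ to the ideal $p^k\alpha J$ of this kind. The distance from $v^0=\OO$ to $J$ is $|J|=v_p(\Nm J)$. Order the outward neighbours of each vertex, for instance by $p$-adic digits. Then order all vertices first by $|J|$, and next lexicographically by the path from $v^0$.

\begin{defn}
A vertex is \emph{reduced} if it is the first in its $S$-orbit. Let $V$ be the set of reduced vertices, and $\partial V$ the set of non-reduced vertices adjacent to $V$. For $J\in\partial V$, let $\gamma_J$ be the unique element of $S$ with $\gamma_J^{-1}J\in V$, and choose an end $b_J\in\PP^1(\Q_p)$ whose ray from $v^0$ passes through $J$. Let $\mathbb B_J^-$ and $\mathbb B_J^+$ be the open and closed balls in $\PP^1(\Cp)$ with centre $b_J$ and radius $p^{1/2-|J|}$, for the distance $|z_0b_1-z_1b_0|$ in unimodular coordinates.
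\end{defn}

These data can be computed. Two vertices $J$ and $I$ are $S$-equivalent exactly when $J=\alpha I$ for some $\alpha\in R^\times$ whose class lies in $S$. A principal ideal test yields at most twelve candidates $\pm\alpha$, on which one evaluates the homomorphism or action defining $S$.

\begin{teo}\label{generators}
\begin{enumerate}[$(a)$]
\item The set $V$ spans a subtree with $n$ vertices. The set $\partial V$ has $2g$ elements, and carries a fixed-point-free involution $J\mapsto J^*$ with $\gamma_{J^*}=\gamma_J^{-1}$.
\item One element $\gamma_J$ for each pair $\{J,J^*\}$ gives a free system of generators of $S$.
\item The set $\PP^1(\Cp)\smallsetminus\bigcup_{J\in\partial V}\mathbb B_J^-$ is a good fundamental domain for these generators. That is, the balls $\mathbb B_J^+$ are pairwise disjoint, and $\gamma_J(\PP^1(\Cp)\smallsetminus\mathbb B_{J^*}^{\mp})=\mathbb B_J^{\pm}$.
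\item The stable reduction-graph of $S\backslash\Hp$ is the subtree $V$ with one extra edge for each pair $\{J,J^*\}$, joining the neighbours of $J$ and $J^*$ in $V$.
\item Let $k\geq1$ satisfy $p^{k/2}>12(k+1)\mu$. Then each $\gamma_J$ is represented by a quaternion of $\OO$ of norm $p^s$, with $s\leq2n-1$ and $s<2d(2k+1)$.
\end{enumerate}
\end{teo}

\begin{proof}
For $J\neq v^0$ let $J'$ be the neighbour of $J$ nearest to $v^0$. Suppose that $\gamma J'$ precedes $J'$ for some $\gamma\in S$. Either $|\gamma J|<|J|$, or $|\gamma J'|=|J'|$ and $\gamma J$ is an outward neighbour of $\gamma J'$. In both cases $\gamma J$ precedes $J$. So $J\in V$ implies $J'\in V$, and $V$ spans a subtree. It has $n$ vertices by Lemma \ref{index}, and hence $\#\partial V=(p+1)n-2(n-1)=2g$.

For $J\in\partial V$ put $J^*=\gamma_J^{-1}J'$. This vertex is not reduced, because $S$ acts freely, and it is adjacent to $\gamma_J^{-1}J\in V$. So $J^*\in\partial V$, $\gamma_{J^*}=\gamma_J^{-1}$ and $J^{**}=J$. As $S$ has no involutions, $J^*\neq J$. This proves $(a)$.

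The element $\gamma_J$ maps the oriented edge $((J^*)',J^*)$ to $(J,J')$. Part $(b)$ is now the description of a group acting freely on a tree by means of a tree of representatives \cite[I.3.3]{Se}. Part $(d)$ follows too, since $S\backslash\Tp$ has valency $p+1\geq3$ and so is stable.

Under the equivariant reduction map from $\PP^1(\Cp)$ to the tree and its ends, $\mathbb B_J^-$ is the preimage of the part lying strictly beyond the midpoint of the edge $(J',J)$. Adding the midpoint gives $\mathbb B_J^+$. These closed half-trees are pairwise disjoint, and the action of $\gamma_J$ on edges gives $(c)$.

For $(e)$, let $r=\max_{J\in V}|J|$, so that $r\leq n-1$. The primitive representative of $\gamma_J$ in $\OO$ has norm $p^s$ with
\[
s=|\gamma_Jv^0|\leq|J|+|\gamma_J^{-1}J|\leq2r+1.
\]
We bound $r$ by the usual spectral argument (cf.\ \cite{LPS}, \cite{Pa}). Give the real functions on the ideal classes the inner product $\sum_j\phi(j)\phi'(j)/a_j$. The Brandt operator $T(p^k)$ sums over the vertices at distances $k,k-2,\dots$, and acts on constants by $1+p+\dots+p^k$. On their orthogonal complement it has norm at most $(k+1)p^{k/2}$, by the Ramanujan bound in weight $2$ (cf.\ \cite{Pi}). Since $a_j\leq12$, the indicator functions of any two classes $i,j$ satisfy
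\[
\langle T(p^k)1_i,1_j\rangle\geq\frac{p^k}{\mu a_ia_j}-\frac{(k+1)p^{k/2}}{\sqrt{a_ia_j}}>0.
\]
Every vertex of $S\backslash\Tp$ is therefore within distance $k$ of one of the at most $d$ vertices above the class of $v^0$. A shortest path meets a ball of radius $k$ in at most $2k+1$ vertices. Hence $r\leq d(2k+1)-1$.
\end{proof}

The covers of least degree found in Section \ref{S3} for $X$ and $X/w_p$ have $d\leq36$. Since $\mu\leq(DN)^2$, the least $k$ in $(e)$ makes $p^k$ at most a fixed power of $pDN$. This proves part $(c)$ of Theorem A.

\begin{remark}
If $n=1$, then $V=\{\OO\}$. The $\gamma_J$ are then the $p+1$ classes of quaternions of $\OO$ of norm $p$ that lie in $S$, all radii are $1/\sqrt p$, and $g=(p+1)/2$. For the groups of \cite{AM} this recovers the generators and domains given there. If $n>1$, generators of larger norm cannot be avoided. Indeed, if $S$ is generated by quaternions of $\OO$ of norm $p$, then $Sv^0$ spans an invariant subtree. This is all of $\Tp$ because $S$ is cocompact, so $n=1$.
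\end{remark}

\section{Examples}\label{S5}

\subsection{A cover for class number two}
Take $(D,N,p)=(11,1,2)$, with $H=\left(\frac{-1,-11}{\Q}\right)$ and $\OO$ spanned by $1$, $i$, $(i+j)/2$, $(1+ij)/2$. Here $\mu=5/6$ and $m=12$. The quaternions
\[
x=1+i,\qquad y=(-2+i+j)/4
\]
have orders $4$ and $3$ in $\Gamma$. Since $2y\in\OO$ is primitive of norm $4$, the element $y$ fixes a neighbour $v^1$ of $v^0$ and permutes the three neighbours of $v^1$ cyclically. The element $x$ inverts the edge $(v^0,xv^0)$, and $x^2$ exchanges the other two edges at $v^0$. By Lemma \ref{torsion} and Proposition \ref{finite}, the stabilisers of $v^0$ and $v^1$ are $\langle x^2\rangle$ and $\langle y\rangle$. So the path from the midpoint of $(v^0,xv^0)$ to $v^1$ is a fundamental domain for $\Gamma$, and $\Gamma=\langle x\rangle*\langle y\rangle$.

It follows that $\tau_{11}:\Gamma\to T_{11}\simeq C_{12}$ is the abelianisation map. Its kernel is free on the six commutators $[x^a,y^b]$ with $1\leq a\leq3$ and $1\leq b\leq2$. It defines a Mumford curve of genus $6$ over $\Q_2$, which is a cyclic congruence cover of $X(22,1)/w_2$ of least degree.

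\subsection{The exceptional families}
The table shows that every case of Theorem B occurs.

\begin{center}
\begin{tabular}{|c|c||c|c||c|c|c|}\hline
$(D,N,p)$&$(e_i,e_\omega,e_\pi)$&$m_+$&$c_+$&$m$&$c$&family\\ \hline\hline
$(11,1,2)$&$(1,1,0)$&6&6&12&12&none\\
$(2,5,3)$&$(1,0,0)$&2&2&2&4&(1)\\
$(2,17,59)$&$(1,0,1)$&2&4&2&8&(1)\\
$(7,1,11)$&$(1,0,1)$&2&2&2&4&(2)\\
$(31,1,2)$&$(1,0,1)$&2&4&4&8&(3)\\
$(3,19,2)$&$(0,1,0)$&3&3&3&6&(4)\\ \hline
\end{tabular}
\end{center}

The two orders of class number one that the method of \cite{AM} does not reach have $(D,N)=(2,5)$ and $(7,1)$. For both, $\mu=1/2$, and $m=2$ for every odd $p\nmid DN$. So $X/w_p$ always has a Schottky double cover of genus $(p+1)/2$, generated by quaternions of norm $p$. By Theorem B, this cover can be chosen to be congruence except when $p\equiv\pm2\bmod5$ for the first order, and when $p\equiv11,15,23\bmod28$ for the second. For those primes no congruence condition, of any level, produces it.

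\end{document}
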